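\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem*{conjecturereg}{Regularity Conjecture (smooth case)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\def\P{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
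\DeclareMathOperator{\Pic}{Pic}

\title[Obstructions to dimension-free regularity bounds]{Obstructions to dimension-free regularity bounds by log canonical pairs and double point divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N05, 14F17, 13D02; Secondary 14F18, 14C20}
\keywords{Castelnuovo-Mumford regularity, regularity conjecture, vanishing theorem, log canonical pair, double point divisor, multisecant line}

\begin{document}

\begin{abstract}
Let $X\subseteq \P^r$ be a smooth complex projective variety of dimension $n$, codimension $e$, and degree $d$. The regularity bounds of Mumford, Bertram-Ein-Lazarsfeld, and Kwak-Park have the size $nd$, while the Eisenbud-Goto conjecture predicts $d-e+1$. We show that the two methods behind these bounds cannot be freed of the dimension. First, for $e\ge n+1$ we construct smooth rational scrolls such that every effective $\Q$-divisor which has multiplicity at least $e$ along $X$ and is log canonical away from $X$ has degree greater than $\sqrt n\,d/5$. The precise estimate shows that, in each dimension $n\ge 2$, the conjectured vanishing is not an instance of Kawamata-Viehweg vanishing on the blow-up along $X$, whatever boundary is used. Next, we prove that the invariants which Kwak and Park attach to double point divisors are not bounded by any function of $d$. Finally, every smooth projective variety has embeddings with $\reg(X)/d$ bounded below by numbers tending to $1$. The conjecture itself is not settled here.
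\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

All varieties are defined over $\C$. The \emph{Castelnuovo-Mumford regularity} $\reg(X)$ of a projective variety $X\subseteq\P^r$ is the least integer $k$ with $H^i(\P^r,\cI_X(k-i))=0$ for all $i>0$. The central question about this invariant goes back to Castelnuovo, and was formulated in \cite{GLP} and \cite{EG}.

\begin{conjecturereg}
A non-degenerate smooth projective variety $X\subseteq\P^r$ of degree $d$ and codimension $e$ satisfies
$$\reg(X)\le d-e+1.$$
\end{conjecturereg}

It is a theorem for curves \cite{GLP}, for surfaces \cite{L1}, and for rational scrolls \cite{Be} (see also \cite{KEP}, \cite{NP}), and it fails for singular varieties \cite{MP}. Kwak-Park \cite{KP} proved the half of the conjecture which concerns $\cO_X$, so what remains is the vanishing of $H^1(\P^r,\cI_X(d-e))$. In dimension $n$, Mumford \cite{BM} obtained $\reg(X)\le (n+1)(d-2)+2$, Bertram-Ein-Lazarsfeld \cite{BEL} obtained $\reg(X)\le \min\{e,n+1\}(d-1)+1$, and Kwak-Park \cite{KP} obtained $\reg(X)\le n(d-2)+1$ for $e\ge 2$.

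These results rest on two methods: vanishing theorems for a boundary of multiplicity $e$ along $X$, and double point divisors of projections. In both of them the factor $n$ seems to come from a wasteful choice, of the boundary in one case and of the projections in the other. One may therefore hope that the best choice removes it. We prove that it does not. Our results are lower bounds. They fall short of deciding the conjecture, and they do not improve the upper bounds above.

\medskip

Let $\mu\colon\widetilde{\P}\to\P^r$ be the blow-up along $X$, with exceptional divisor $E$, and let $H$ be the pull-back of a hyperplane. Since
$$kH-E=K_{\widetilde\P}+\big((k+r+1)H-eE\big),$$
the first method asks for an effective $\Q$-divisor $D$ on $\P^r$, of degree at most $k+r+1$, which has multiplicity $e$ along $X$ and mild singularities elsewhere. Averaging general equations of degree $d$ gives one of degree $ed$. Boundaries made of equations are used in \cite{BEL}, and for singular $X$ in \cite{dFE} and \cite{Ni}. To reach the conjecture one would need $\deg D\le d+n+1$.

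Our first theorem bounds the degree of all such divisors from below. For $n\ge1$ and $e\ge2$, put $r=n+e$ and
$$
w(n,e):=\frac{(r-2)!}{(e-2)!\,(n-1)!}\int_0^1\big(e-(r-1)x\big)_+\,x^{e-2}(1-x)^{n-1}\,dx ,
$$
where $y_+=\max\{y,0\}$. By Lemma \ref{lem-w}, we have $w(1,e)=1$ and
$$
w(n,e)>1\ \text{ for } n\ge 2,\qquad w(n,e)>\tfrac15\sqrt{\min\{n,e-1\}} .
$$

\begin{theoremalpha}\label{thm-lc}
Fix $n\ge1$, $e\ge2$, and $\varepsilon>0$. For every sufficiently large $d$, there are a non-degenerate variety $X\subseteq\P^r$ of dimension $n$, codimension $e$, and degree $d$, and a line $L\not\subseteq X$, such that
$$\deg D\ \ge\ \big(w(n,e)-\varepsilon\big)\,d$$
for every effective $\Q$-divisor $D$ on $\P^r$ with $\mult_XD\ge e$ and $\mult_LD\le r-1$. The variety $X$ is a birational projection of a rational normal scroll, and it is smooth if $e\ge n+1$.
\end{theoremalpha}

The condition $\mult_LD\le r-1$ holds as soon as $(\P^r,D)$ is log canonical at the generic point of $L$. Hence we obtain the following.

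\begin{corollaryalpha}\label{cor-kv}
Let $e\ge n+1$, and let $X$ be as in Theorem \ref{thm-lc}. Suppose that an integer $k$ satisfies one of the following:
\begin{enumerate}[$(a)$]
\item $kH-E\equiv K_{\widetilde\P}+\Delta+B$, where $(\widetilde\P,\Delta)$ is a klt pair and $B$ is a nef and big $\Q$-divisor.
\item There is an effective $\Q$-divisor $D$ of degree at most $k+r+1$ whose multiplier ideals satisfy $\cJ(D\cdot\cI_X^{\,a-1})=\cI_X^{\,a}$ for all $a\ge1$.
\end{enumerate}
Then $k\ge (w(n,e)-\varepsilon)d-r-1$.
\end{corollaryalpha}

These varieties are rational scrolls, so $H^i(\widetilde\P,kH-E)=0$ for $i>0$ and $k\ge d-e$. Thus the range reached by Kawamata-Viehweg vanishing on $\widetilde\P$ differs from the true range by a factor which grows at least like $\sqrt n$. There is already a gap for surfaces in $\P^5$, where $w(2,3)=135/128$.

The source of the square root can be described briefly. The line $L$ meets $X$ in almost $d$ points. A log canonical divisor may have multiplicity $r-1$ along $L$. At each of these points, an average of $e-1$ of this multiplicity falls on directions normal to $X$. If the average were always attained, each point would cost one unit of degree. However, the share fluctuates by about $\sqrt{\min\{n,e\}}$, and a surplus does not make up for a deficit. The main work is to show that no divisor can escape these fluctuations when the tangent spaces of $X$ along $L$ are sufficiently general.

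\medskip

We turn to the second method. Kwak-Park \cite{KP} refined Mumford's argument to
$$\reg(X)\le d-1+m,$$
and, under additional hypotheses, to $\reg(X)\le d-e-1+m'$. The integers $m$ and $m'$ measure how quickly the double point divisors of general outer and inner projections generate the section ring of $X$ (see Subsection \ref{subsec-dpd}). Their estimate of $m$ uses only $n+1$ projections, and they suggested that using all projections should give a better one. The next theorem shows that the dimension cannot be eliminated in this way.

\begin{theoremalpha}\label{thm-dpd}
Let $n\ge3$ and $3\le a\le \frac n2+3$. There is a smooth complete intersection $X\subseteq\P^{n+2}$ of degree $d=a^2$ with
$$m\ \ge\ (a-2)(n+3-a)\quad\text{and}\quad m'\ \ge\ (a-2)(n+3-a)+1 .$$
In particular, neither $m$ nor $m'$ is bounded by a function of $d$.
\end{theoremalpha}

\medskip

The extremal examples for the conjecture given in \cite{L1} are rational scrolls, and so are the varieties in Theorem \ref{thm-lc}. One might expect that other varieties have much smaller regularity, so that a method which loses a constant factor would be enough for them. An elementary construction shows that this is not so.

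\begin{theoremalpha}\label{thm-sharp}
Let $X$ be a smooth projective variety of dimension $n\ge1$, and let $A$ be a very ample divisor. For each $k\ge3$, some subsystem of $|kA|$ embeds $X$ in $\P^r$, with $r\le 2n+1$ and degree $d=k^nA^n$, in such a way that
$$\reg(X)\ \ge\ \Big(1-\frac1k\Big)^n d .$$
\end{theoremalpha}

The same construction gives a negative answer to a question of Rathmann \cite{R} on isomorphic projections (Remark \ref{rem-rathmann}).

\medskip

Section \ref{sec-prelim} fixes notation, estimates $w(n,e)$, and relates vanishing on the blow-up to divisors on $\P^r$. In Section \ref{sec-interp} we solve the interpolation problem behind Theorem \ref{thm-lc}. The scrolls are constructed in Section \ref{sec-scroll}, where we prove Theorem \ref{thm-lc} and Corollary \ref{cor-kv}. Sections \ref{sec-dpd} and \ref{sec-sharp} contain the proofs of Theorems \ref{thm-dpd} and \ref{thm-sharp}.

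%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec-prelim}

We follow \cite{L2} for multiplier ideals and singularities of pairs. Projective bundles parametrize one-dimensional quotients.

\subsection{The constant $w(n,e)$}
Put $N:=r-1=(e-1)+n$. Let $\xi$ be a random variable on $[0,1]$ whose density is proportional to $x^{e-2}(1-x)^{n-1}$. Then $w(n,e)=\mathbf E\,(e-N\xi)_+$ and $\mathbf E\,(N\xi)=e-1$.

\begin{lemma}\label{lem-w}
We have $w(n,e)\ge 1$, with equality if and only if $n=1$. Moreover, $w(n,e)>\frac15\sqrt{\min\{n,e-1\}}$.
\end{lemma}

\begin{proof}
The identity $y_+=y+(-y)_+$ gives $w(n,e)=1+\mathbf E\,(N\xi-e)_+$. The last term is positive exactly when $N>e$, that is, when $n\ge2$.

Put $b=e-1$. The derivative of $x^b(1-x)^n$ is $(b-Nx)x^{b-1}(1-x)^{n-1}$. Therefore
$$
w(n,e)\ \ge\ \mathbf E\,(b-N\xi)_+=\frac{\Gamma(N)}{\Gamma(b)\Gamma(n)}\cdot\frac{b^b\,n^n}{N^N}.
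$$
By Stirling's formula, the ratio of $\Gamma(x)$ to $\sqrt{2\pi}\,x^{x-1/2}\exp(-x)$ lies between $1$ and $\exp(1/12)$ for $x\ge1$. So the right-hand side is at least $\exp(-1/6)\sqrt{bn/(2\pi N)}$. Finally, $bn/N\ge\frac12\min\{b,n\}$ and $\exp(-1/6)/\sqrt{4\pi}>1/5$.
\end{proof}

\subsection{Vanishing on the blow-up}

\begin{lemma}\label{lem-blowup}
Let $X\subseteq\P^r$ be smooth of codimension $e\ge2$, and let $L\not\subseteq X$ be a line. If $k$ satisfies $(a)$ or $(b)$ of Corollary \ref{cor-kv}, then there is an effective $\Q$-divisor $D$ with
$$\deg D\le k+r+1,\qquad \mult_XD\ge e,\qquad \mult_LD<r-1.$$
\end{lemma}

\begin{proof}
Assume $(a)$. By Kodaira's lemma and Bertini's theorem, there is an effective $\Delta'\equiv\Delta+B$ such that $(\widetilde\P,\Delta')$ is klt. We have $\Delta'\equiv(k+r+1)H-eE$. Thus $D:=\mu_*\Delta'$ has degree $k+r+1$ and $\mu^*D=\Delta'+eE$, so that $\mult_XD\ge e$.

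Assume $(b)$. The birational transformation rule \cite[Section 9.2]{L2} gives
$$\cJ(D\cdot\cI_X^{\,a-1})=\mu_*\big(\cJ(\mu^*D)\otimes\cO_{\widetilde\P}((e-a)E)\big).$$
Since $-E$ is $\mu$-ample, the sheaf in parentheses is $\mu$-generated for $a\gg0$. Its direct image then contains a local function of order exactly $\lfloor\mult_XD\rfloor+a-e$ along $X$. This order is at least $a$, so again $\mult_XD\ge e$.

In both cases $(\P^r,D)$ is klt away from $X$, hence at the generic point of $L$. As $L$ has codimension $r-1$, this forces $\mult_LD<r-1$.
\end{proof}

\subsection{Double point divisors}\label{subsec-dpd}
We recall the definitions of \cite{KP}. Let $X\subseteq\P^r$ be smooth and non-degenerate with $n,e\ge2$, and let $H$ now denote its hyperplane class. A general outer projection $\pi$ maps $X$ birationally onto a hypersurface $\overline X\subseteq\P^{n+1}$ of degree $d$. Its \emph{double point divisor} is the conductor, that is, the zero divisor of the natural map $\omega_X\to\pi^*\omega_{\overline X}$. Its class is
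$$D_{out}=(d-n-2)H-K_X.$$
If $X$ is neither a scroll over a curve nor the Veronese surface, the projection from $e-1$ general points of $X$ gives in the same way a divisor of class
$$D_{inn}=(d-n-e-1)H-K_X$$
(see \cite{No}). The equations of these divisors are called \emph{geometric sections}. As the center varies, they span subspaces $V_{out}\subseteq H^0(X,D_{out})$ and $V_{inn}\subseteq H^0(X,D_{inn})$. For $k\ge0$, let $c_k$ and $c_k'$ be the dimensions of the cokernels of
\begin{align*}
V_{out}\otimes H^0(X,kH)&\longrightarrow H^0(X,D_{out}+kH),\\
V_{inn}\otimes H^0(X,kH)&\longrightarrow H^0(X,D_{inn}+kH).
\end{align*}
The invariants in Theorem \ref{thm-dpd} are
\begin{align*}
m&=\min\{c_k+k\mid -2K_X+(d-2n-3+k)H\text{ is nef}\},\\
m'&=\min\{c'_k+k\mid -2K_X+(d-2n-e-2+k)H\text{ is nef}\}.
\end{align*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A degree bound for polynomials vanishing along many linear spaces}\label{sec-interp}

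In this section we fix $n\ge1$ and $e\ge2$, and we write $w=w(n,e)$. Let $U$ be a vector space of dimension $N=n+e-1$, and let $\Gr$ be the Grassmannian of its $(e-1)$-dimensional subspaces. For an integer $u\ge1$, put
$$S_u:=\Sym^{uN}U,\qquad \rho_u:=\dim S_u .$$
Given distinct $t_1,\dots,t_\ell\in\C$ and $T_1,\dots,T_\ell\in\Gr$, we consider
$$
M_u:=\big\{f\in S_u[t]\ \big|\ f\in(t-t_i,T_i)^{ue}\text{ for }1\le i\le\ell\big\},
$$
where the ideals are taken in the polynomial ring $(\Sym U)[t]$. Our goal is the following.

\begin{proposition}\label{prop-interp}
Let $0<\varepsilon<1$. There are non-empty subsets $O_1,\dots,O_g\subseteq\Gr$, open in the classical topology, and an integer $\ell_0$ with the following property. Let $T\colon\P^1\to\Gr$ be a morphism whose image meets every $O_j$. Let $\ell\ge\ell_0$, let $t_1,\dots,t_\ell\in\C$ be distinct, and put $T_i=T(s_i)$ for very general $s_1,\dots,s_\ell\in\P^1$. Then
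$$\deg_tf>u(w-\varepsilon)\ell\quad\text{ for all }u\ge1\text{ and all }0\ne f\in M_u .$$
\end{proposition}

This is a statement of asymptotic Nagata type (compare \cite{AH} for points), and $M_u$ is an iterated elementary modification of a trivial bundle on $\P^1$ in the sense of \cite{ALY}. The difficulty is that $\ell_0$ must not depend on $u$. We add the conditions one at a time and control the trace of a positive operator. This device is borrowed from the proof of the matrix Chernoff bound by Ahlswede-Winter \cite{AW}.

\subsection{An averaging lemma}
Fix a Hermitian inner product on $U$, and give $S_u$ the induced one. For $T\in\Gr$, there is an orthogonal decomposition
$$S_u=\bigoplus_{b=0}^{uN}\Sym^bT\otimes\Sym^{uN-b}T^\perp .$$
Let $\beta_T$ be the Hermitian operator acting by $b$ on the $b$-th summand. It is the derivation induced by the orthogonal projection $P_T$ of $U$ onto $T$, so it depends linearly on $P_T$. Put
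$$A_T:=(ue-\beta_T)_+ ,$$
and let $G_i(T)\subseteq S_u$ be the sum of the eigenspaces of $A_T$ with eigenvalue at most $i$. For $i\ge 0$, the space $G_i(T)$ is the part of degree $uN$ of the ideal $(T)^{(ue-i)_+}$. Hence it varies algebraically with $T$, and for $p\in\C$ we have
\begin{equation}\label{eq-taylor}
\sum_i(t-p)^if_i\in(t-p,T)^{ue}\iff f_i\in G_i(T)\text{ for all }i .
\end{equation}
The eigenvalue $b$ of $\beta_T$ has multiplicity $\binom{b+e-2}{e-2}\binom{uN-b+n-1}{n-1}$. Passing from Riemann sums to the integral, we get
\begin{equation}\label{eq-mean}
\lim_{u\to\infty}\frac{\Tr A_T}{u\rho_u}=w .
\end{equation}

Inequalities between Hermitian operators are meant in the sense of quadratic forms.

\begin{lemma}\label{lem-design}
Let $\eta>0$. There are non-empty open sets $O_1,\dots,O_g\subseteq\Gr$, positive numbers $\lambda_1,\dots,\lambda_g$ of sum $1$, and an integer $u_0$ such that
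$$\sum_{j=1}^g\lambda_jA_{R_j}\ \ge\ u(w-3\eta)\cdot\mathrm{id}_{S_u}$$
for all $u\ge u_0$ and all choices of $R_j\in O_j$.
\end{lemma}

\begin{proof}
Choose a real polynomial $\psi$ with $\psi(x)\le(e-x)_+\le\psi(x)+\eta$ on $[0,N]$. Then
\begin{equation}\label{eq-psi}
\psi(\beta_T/u)\ \le\ A_T/u\ \le\ \psi(\beta_T/u)+\eta .
\end{equation}
Consider the real polynomials of degree at most $\deg\psi$ in the real and imaginary parts of the entries of $P_T$. They form a finite-dimensional space of functions on $\Gr$, and evaluation maps $\Gr$ onto a compact subset of the dual space. Integration against the unitarily invariant probability measure $dT$ lies in the convex hull of this subset. So there are $R^0_1,\dots,R^0_g\in\Gr$ and positive $\lambda_j$ of sum $1$ such that $\int F\,dT=\sum_j\lambda_jF(R^0_j)$ for each such polynomial $F$.

For every $u$, the entries of $\psi(\beta_T/u)$ are polynomials of degree at most $\deg\psi$ in the entries of $P_T$. Therefore
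$$\sum_j\lambda_j\,\psi(\beta_{R_j^0}/u)=\int_{\Gr}\psi(\beta_T/u)\,dT .$$
The right-hand side commutes with the unitary group of $U$, which acts irreducibly on $S_u$. By Schur's lemma it is the scalar $\rho_u^{-1}\Tr\psi(\beta_T/u)$. By \eqref{eq-mean} and \eqref{eq-psi}, this scalar is at least $w-2\eta$ for all $u\ge u_0$, if $u_0$ is large.

Finally, $\|\beta_T/u\|\le N$ and $\|\beta_T/u-\beta_{T'}/u\|\le N\|P_T-P_{T'}\|$ in the operator norm. Hence $T\mapsto\psi(\beta_T/u)$ is Lipschitz with a constant independent of $u$. We choose neighborhoods $O_j$ of $R_j^0$ on which it changes by at most $\eta$ for all $u$, and conclude by the first inequality in \eqref{eq-psi}.
\end{proof}

\subsection{Adding one condition}
For a $\C[t]$-submodule $M\subseteq S_u[t]$ and $0<z<1$, define
$$
h_M(k):=\dim\{f\in M\mid\deg_tf\le k\},\qquad \Phi_M(z):=(1-z)^2\sum_{k\ge0}h_M(k)z^k .
$$
For $M=S_u[t]$, we have $\Phi_M(z)=\rho_u$.

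\begin{lemma}\label{lem-step}
Let $M=M_u$ be defined by $(t_1,T_1),\dots,(t_\ell,T_\ell)$ with $\ell\ge0$. Let $p\in\C\setminus\{t_1,\dots,t_\ell\}$ and $0<z<1$. There is an operator $Q\ge0$ on $S_u$ with $\Tr Q=\Phi_M(z)$ such that, for every $T\in\Gr$, the module $M'=M\cap(t-p,T)^{ue}$ satisfies
$$\Phi_{M'}(z)\ \le\ \Tr\big(Q\,z^{A_T}\big).$$
\end{lemma}

\begin{proof}
Put $F_k:=\{f(p)\mid f\in M,\ \deg_tf\le k\}\subseteq S_u$. Since $p$ is different from every $t_i$, an element $(t-p)f$ lies in $M$ only if $f$ does. Thus $\dim F_k=h_M(k)-h_M(k-1)$. Writing $P_F$ for the orthogonal projection onto a subspace $F$, we set
$$Q:=(1-z)\sum_{k\ge0}z^kP_{F_k}.$$
Then $Q\ge0$ and $\Tr Q=\Phi_M(z)$.

Filter the elements of $M'$ of degree at most $k$ by their order of vanishing at $t=p$. If $f=(t-p)^if'$ is such an element, then $f'\in M$ has degree at most $k-i$, and $f'(p)\in G_i(T)$ by \eqref{eq-taylor}. So the $i$-th graded piece embeds in $F_{k-i}\cap G_i(T)$. For any subspaces $F$ and $G$, we have $P_F\ge P_{F\cap G}$, and hence
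$$\Tr(P_FP_G)\ge\Tr(P_{F\cap G}P_G)=\dim(F\cap G).$$
It follows that
$$h_{M'}(k)\ \le\ \sum_{i=0}^k\Tr\big(P_{F_{k-i}}P_{G_i(T)}\big).$$
Multiply by $(1-z)^2z^k$ and sum over $k$. Since $(1-z)\sum_{i\ge0}z^iP_{G_i(T)}=z^{A_T}$, we obtain the assertion.
\end{proof}

We can now prove the proposition.

\begin{proof}[Proof of Proposition \ref{prop-interp}]
Put $\eta=\varepsilon/6$ and $\theta=2\eta/e^2$, and fix an integer $c\ge e/\eta$. Take $O_j$, $\lambda_j$, and $u_0$ from Lemma \ref{lem-design}, and choose $\ell_0$ with
\begin{equation}\label{eq-l0}
\exp(\theta\eta\ell_0)>c^{N-1}.
\end{equation}
Write $z_u=\exp(-\theta/u)$. We first claim that
\begin{equation}\label{eq-upper}
\Phi_{M_u}(z_u)\ \le\ \rho_u\exp\big(-\theta(w-4\eta)\ell\big)\quad\text{ for all }u\ge u_0 .
\end{equation}

Choose $\sigma_j\in\P^1$ with $R_j:=T(\sigma_j)\in O_j$. We have $0\le A_{R_j}/u\le e$, and $\exp(-x)\le1-x+x^2/2$ for $x\ge0$. Thus Lemma \ref{lem-design} gives
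$$
\sum_j\lambda_j\,z_u^{A_{R_j}}\ \le\ 1-\theta(w-3\eta)+\frac{\theta^2e^2}{2}=1-\theta(w-4\eta)\ \le\ \exp\big(-\theta(w-4\eta)\big).
$$
So for each $Q\ge0$ there is an index $j$ with
$$\Tr\big(Q\,z_u^{A_{R_j}}\big)\le\exp\big(-\theta(w-4\eta)\big)\Tr Q.$$
Fix $u\ge u_0$. Starting from $S_u[t]$, we apply Lemma \ref{lem-step} at $t_1,\dots,t_\ell$ in turn, each time using such an index. This gives a tuple $(s_1,\dots,s_\ell)\in\{\sigma_1,\dots,\sigma_g\}^\ell$ for which the inequality in \eqref{eq-upper} holds. For each $u$ and $k$, the number $h_{M_u}(k)$ is an upper semicontinuous function of $(s_1,\dots,s_\ell)\in(\P^1)^\ell$. A very general tuple minimizes all these functions at once, which proves the claim.

Now suppose that some $0\ne f\in M_u$ has $\deg_tf\le u(w-\varepsilon)\ell$. Replacing $f$ by a power, we may assume that $u\ge u_0$. Put
$$f_1:=f^{c-1}\prod_{i=1}^\ell(t-t_i)^{ue}.$$
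Then $f_1\cdot S_u[t]\subseteq M_{cu}$, and
$$\deg_tf_1\ \le\ (c-1)u(w-\varepsilon)\ell+ue\ell\ \le\ cu(w-5\eta)\ell .$$
Therefore
$$\Phi_{M_{cu}}(z_{cu})\ \ge\ \rho_u\,z_{cu}^{\deg_tf_1}\ \ge\ \rho_u\exp\big(-\theta(w-5\eta)\ell\big).$$
Comparing this with \eqref{eq-upper} for $cu$, we find
$$
\exp(\theta\eta\ell)\ \le\ \frac{\rho_{cu}}{\rho_u}=\prod_{i=1}^{N-1}\frac{cuN+i}{uN+i}\ \le\ c^{N-1}.
$$
This contradicts \eqref{eq-l0}.
\end{proof}

\begin{remark}\label{rem-joint}
The numbers $h_{M_u}(k)$ are upper semicontinuous in the $s_i$ and the distinct $t_i$ together. So the conclusion of Proposition \ref{prop-interp} also holds for a very general point $(s_1,t_1,\dots,s_\ell,t_\ell)$ of $(\P^1\times\C)^\ell$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A lower bound for the degree of log canonical boundaries}\label{sec-scroll}

Here we prove Theorem \ref{thm-lc} and Corollary \ref{cor-kv}. We first explain how the modules $M_u$ arise from a multisecant line. Let $L\subseteq\P^r$ be a line, and let $U$ be the $N$-dimensional space of linear forms vanishing on $L$. Complete it by $x_0,x_1$ to the space of all linear forms. On the chart $x_0=1$ we put $t=x_1$, so that the coordinate ring is $(\Sym U)[t]$.

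\begin{lemma}\label{lem-initial}
Let $p\in X\cap L$ be a smooth point of $X$ in this chart, and assume that $U$ generates the maximal ideal of $\cO_{X,p}$. Let $T\subseteq U$ be the $(e-1)$-dimensional space of forms vanishing on the tangent space of $X$ at $p$. Let $F\ne0$ be a polynomial with $\mult_XF\ge q$, and let $F_\nu\in(\Sym^\nu U)[t]$ be its non-zero part of lowest degree in $U$. Then $F_\nu\in(t-t(p),T)^q$.
\end{lemma}

\begin{proof}
Choose a basis $y=(y_1,\dots,y_{e-1})$ of $T$, and extend it by $v=(v_1,\dots,v_n)$ to a basis of $U$. Near $p$, the variety $X$ is an analytic graph $t=\gamma_0(v)$, $y=\gamma(v)$, where $\gamma$ vanishes to order at least two at $v=0$. The function
$$F^\delta(t,y,v):=\delta^{-\nu}F(t,\delta y,\delta v)$$
is a polynomial in all variables including $\delta$, and $F^0=F_\nu$. Fix $v\in\C^n$. For small $\delta\ne0$, the polynomial $F^\delta$ has multiplicity at least $q$ at the point $(\gamma_0(\delta v),\,\delta^{-1}\gamma(\delta v),\,v)$. These points tend to $(t(p),0,v)$ as $\delta\to0$. Hence $F_\nu$ has multiplicity at least $q$ at every point of the linear space $\{t=t(p),\ y=0\}$, which is the assertion.
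\end{proof}

Next we construct scrolls with prescribed tangent spaces along a multisecant line. The construction is a variant of the familiar scrolls with an extremal secant line (see \cite{L1}, \cite{Be}). We give up a bounded number of intersection points in order to make the tangent spaces move freely.

\begin{lemma}\label{lem-scroll}
Let $O_1,\dots,O_g\subseteq\Gr$ be non-empty open sets. There are an integer $a\ge1$ and a morphism $T\colon\P^1\to\Gr$ whose image meets every $O_j$, with the following property. For every $\ell\ge2$ and general $(s_1,t_1,\dots,s_\ell,t_\ell)\in(\P^1\times\C)^\ell$, there is a non-degenerate birational projection $X\subseteq\P^r$ of an $n$-dimensional rational normal scroll such that:
\begin{enumerate}[$(1)$]
\item $\deg X=\ell+na$.
\item $X\cap L=\{p_1,\dots,p_\ell\}$, with $t(p_i)=t_i$.
\item Each $p_i$ satisfies the hypotheses of Lemma \ref{lem-initial} with the subspace $T(s_i)$.
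\item If $e\ge n+1$, the projection is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a\ge\max\{g,N\}$, and put $\mathcal E_0=\cO_{\P^1}(a)^{\oplus n}$. Fix distinct $\sigma_1,\dots,\sigma_g\in\P^1$. Sections of $\mathcal E_0$ can take arbitrary values at these points. So the linear maps $U\to H^0(\mathcal E_0)$ for which each $U\to\mathcal E_0|_{\sigma_j}$ is surjective with kernel in $O_j$ form a non-empty set, open in the classical topology. It is Zariski dense, and we choose a general map in it. This map is injective. The evaluation $U\otimes\cO_{\P^1}\to\mathcal E_0$ is surjective, since failure at a given point is a condition of codimension $N-n+1=e\ge2$. We define
$$T(s):=\ker(U\to\mathcal E_0|_s).$$

Consider the ample bundle
$$\mathcal E:=\cO_{\P^1}(a)^{\oplus(n-1)}\oplus\cO_{\P^1}(a)(s_1+\dots+s_\ell)\ \supseteq\ \mathcal E_0 ,$$
of degree $\ell+na$. We have $\mathcal E/\mathcal E_0=\bigoplus_i\C_{s_i}$. The common zeros of $U$ on $\P(\mathcal E)$ are the points $p_i$ given by the quotients $\mathcal E\to\C_{s_i}$. Let $\tau$ be a local parameter at $s_i$, and choose a local frame $\epsilon_1,\dots,\epsilon_n$ of $\mathcal E$ such that $\epsilon_1,\dots,\epsilon_{n-1},\tau\epsilon_n$ is a frame of $\mathcal E_0$. The quotients of the latter frame by $\epsilon_n$ are local coordinates on $\P(\mathcal E)$ at $p_i$. This identifies $\mathcal E_0|_{s_i}$ with the cotangent space at $p_i$. Hence $U$ generates the maximal ideal at $p_i$, and the elements of $U$ vanishing there to order at least two are exactly those of $T(s_i)$.

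Take general $x_0,x_1\in H^0(\mathcal E)$, and put $V=U\oplus\langle x_0,x_1\rangle$, a space of dimension $r+1$. Since $H^1(\mathcal E_0)=0$, the values of $x_0,x_1$ at the $p_i$ are arbitrary. So $x_0(p_i)\ne0$, and every general tuple $(t_1,\dots,t_\ell)$ occurs as the tuple of values $(x_1/x_0)(p_i)$. The system $V$ is base point free and defines a finite morphism $\P(\mathcal E)\to\P^r$, whose image we call $X$. The preimage of $L$ is $\{p_1,\dots,p_\ell\}$. These points have distinct images, and the morphism is unramified at them. It is therefore an isomorphism over a neighborhood of $X\cap L$ in $X$. In particular it is birational, and $(1)$, $(2)$, and $(3)$ follow.

For $(4)$, assume that $N\ge2n$. Every subscheme of length two of $\P(\mathcal E)$ lies over an effective divisor $\zeta$ of degree two on $\P^1$. So it suffices to show that $V\to H^0(\mathcal E|_\zeta)$ is surjective for all $\zeta\in|\cO_{\P^1}(2)|\simeq\P^2$.

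The space $H^0(\mathcal E_0)$ surjects onto the $2n$-dimensional space $H^0(\mathcal E_0|_\zeta)$. Since $U$ is general, the locus of $\zeta$ for which $U\to H^0(\mathcal E_0|_\zeta)$ has a cokernel of dimension at least $j$ has codimension at least $j(N-2n+j)\ge j^2$. Thus the cokernel is always of dimension at most one, and it vanishes outside a closed set $\Sigma\subseteq\P^2$ of dimension at most one. We may also assume that $\Sigma$ does not contain the conic $\{2s\mid s\in\P^1\}$. For general $s_i$, none of the divisors $s_i+s_j$ with $i\le j$ lies in $\Sigma$. In particular, each line $s_i+\P^1$ meets $\Sigma$ in a finite set.

The dimension of the cokernel of $H^0(\mathcal E_0|_\zeta)\to H^0(\mathcal E|_\zeta)$ is the number of points $s_i$ in the support of $\zeta$. It follows that the cokernel $C_\zeta$ of $U\to H^0(\mathcal E|_\zeta)$ always has dimension at most two, has dimension at most one outside a finite set, and is zero outside a curve. The pairs $(x_0,x_1)$ which fail to span a given $C_\zeta$ form a set of codimension two if $\dim C_\zeta=1$, and of codimension one if $\dim C_\zeta=2$. Hence a general pair spans $C_\zeta$ for every $\zeta$.
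\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lc}]
We may assume that $\varepsilon<1$. Take $O_1,\dots,O_g$ and $\ell_0$ from Proposition \ref{prop-interp}, applied with $\varepsilon/2$, and then take $a$ and $T$ from Lemma \ref{lem-scroll}. These data do not depend on $d$. Put $\ell=d-na$. For large $d$, we have $\ell\ge\max\{\ell_0,2\}$ and
$$(w-\varepsilon/2)\ell\ \ge\ (w-\varepsilon)d .$$
Let $X$ be the variety of Lemma \ref{lem-scroll} for a very general choice of the $s_i$ and $t_i$.

Let $D$ be as in the theorem. Choose $u\ge1$ such that $uD$ is the divisor of a form $F$. Then $\mult_XF\ge ue$ and $\nu:=\mult_LF\le uN$. By Lemma \ref{lem-initial}, the part $F_\nu$ lies in $(t-t_i,T(s_i))^{ue}$ for all $i$. So for any $0\ne y\in U$, the product $y^{uN-\nu}F_\nu$ is a non-zero element of $M_u$. By Proposition \ref{prop-interp} and Remark \ref{rem-joint},
$$u\deg D=\deg F\ \ge\ \deg_tF_\nu\ >\ u(w-\varepsilon/2)\ell\ \ge\ u(w-\varepsilon)d .$$
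This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-kv}]
Apply Theorem \ref{thm-lc} to the divisor given by Lemma \ref{lem-blowup}.
\end{proof}

\begin{remark}\label{rem-scope}
Theorem \ref{thm-lc} concerns divisors of multiplicity at least $e$ along $X$. It says nothing about divisors of smaller multiplicity whose multiplier ideal is $\cI_X$, nor about vector bundle arguments such as those of \cite{GLP} and \cite{L1}. We do not know whether $\sqrt n$ is the right order of growth. For smooth $X\subseteq\P^{2n+1}$, the equations of degree $d$ give a divisor as in Lemma \ref{lem-blowup} of degree $(n+1)d$, so the optimal coefficient of $d$ lies between $\sqrt n/5$ and $n+1$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A lower bound for the invariants of double point divisors}\label{sec-dpd}

In this section we prove Theorem \ref{thm-dpd}. Let $n\ge3$, and let $X\subseteq\P^{n+2}$ be a smooth complete intersection of two forms $f,g$ of degree $a\ge3$. Then $X$ is projectively normal, $\Pic(X)$ is generated by $H$, and
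$$D_{out}=(a-1)^2H,\qquad D_{inn}=\big((a-1)^2-1\big)H .$$
Both kinds of projection have a single point $y$ as center. We write $\partial_y=\sum_iy_i\,\partial/\partial x_i$.

\begin{lemma}\label{lem-resultant}
Let $y$ be a general point of $\P^{n+2}$ or a general point of $X$. The geometric section of the projection from $y$ is the restriction of a form in the ideal $(\partial_yf,\partial_yg)$.
\end{lemma}

\begin{proof}
Write $f(x+ty)=f(x)+tF(t)$ and $g(x+ty)=g(x)+tG(t)$. The coefficients of $F$ and $G$ are forms in $x$, with $F(0)=\partial_yf$ and $G(0)=\partial_yg$. Put $b=a$ in the outer case and $b=a-1$ in the inner case. We regard $f+tF$ and $g+tG$ as polynomials of degree $b$ in $t$, and set
$$\Psi:=\Res_t(f+tF,\,g+tG),\qquad s:=\Res_t(F,G).$$
The form $\Psi$ is non-zero, has degree $b(2a-b)$, and vanishes on the cone over $X$ with vertex $y$. This cone has degree $a^2$ in the outer case and $a^2-1$ in the inner case. So $\Psi$ is the equation of the image $\overline X$.

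As a polynomial in the coefficients, $\Res_t(f+tF,g+tG)$ vanishes for $f=g=0$. By multiplicativity of the resultant, its part of degree one in $(f,g)$ is $\pm s\,(F(0)g-G(0)f)$. Hence, along $X$,
\begin{equation}\label{eq-dpsi}
d\Psi=\pm s\cdot\big(\partial_yf\,dg-\partial_yg\,df\big).
\end{equation}

Hyperplane sections of $X$ are integral, so each embedded tangent space $\mathbb T_xX$ meets $X$ in dimension $n-2$. Counting pairs $(x,y)$ with $y\in\mathbb T_xX$, we see in both cases that the set
$$\{x\in X\mid y\in\mathbb T_xX\}=X\cap\{\partial_yf=\partial_yg=0\}$$
has codimension at least two in $X$. Let $x$ be a point outside this set. The projection is an immersion at $x$. If $h$ is a local equation of the image of the germ $(X,x)$, then $dh$ is a unit multiple of $\partial_yf\,dg-\partial_yg\,df$ along $X$. Write $\Psi=hh'$. By adjunction, the conductor is defined near $x$ by $h'$. Since $d\Psi=h'dh$ along $X$, formula \eqref{eq-dpsi} shows that it is also defined by $s$. Thus $s|_X$ is the geometric section.

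Finally, the resultant of $F$ and $G$ vanishes identically when $F(0)=G(0)=0$. Hence $s\in(\partial_yf,\partial_yg)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dpd}]
Let $S=\C[x_0,\dots,x_{n+2}]$, and take
$$f=\sum_{i=0}^{n+2}x_i^a,\qquad g=\sum_{i=0}^{n+2}i\,x_i^a .$$
Every point of $X=\{f=g=0\}$ has two non-zero coordinates, so $X$ is smooth. The forms $f$, $g$, $\partial_yf$, and $\partial_yg$ all lie in $J:=(x_0^{a-1},\dots,x_{n+2}^{a-1})$. Put $h(j)=\dim(S/J)_j$. By Lemma \ref{lem-resultant} and projective normality,
$$c_k\ge h\big((a-1)^2+k\big),\qquad c'_k\ge h\big((a-1)^2-1+k\big)\qquad\text{for }k\ge0 .$$

The $h(j)$ are the coefficients of $(1+z+\dots+z^{a-2})^{n+3}$. They form a symmetric unimodal sequence, which ends in degree $\sigma=(n+3)(a-2)$. For $2\le j\le\sigma-2$ we have
$$h(j)\ge h(2)\ge\binom{n+3}{2}\ge\sigma,$$
because $a\le\frac n2+3$. Also $h(\sigma-1)=n+3$ and $h(\sigma)=1$. Hence $h(j)+j\ge\sigma+1$ for every $j\ge2$. It follows that, for all $k\ge0$,
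$$c_k+k\ \ge\ \sigma+1-(a-1)^2=(a-2)(n+3-a),$$
and in the same way $c'_k+k\ge(a-2)(n+3-a)+1$. For $a=3$, we get $d=9$, $m\ge n$, and $m'\ge n+1$.
\end{proof}

\begin{remark}
These varieties have $\reg(X)=2a-1$. So the large values of $m$ and $m'$ reflect only the smallness of the ideal generated by geometric sections.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embeddings of almost maximal regularity}\label{sec-sharp}

It remains to prove Theorem \ref{thm-sharp}. We make a large finite complete intersection collinear.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Choose general $f_1,\dots,f_n\in H^0(X,(k-1)A)$. Their common zero scheme $Z$ consists of $\ell=(k-1)^nA^n\ge2$ reduced points. Put
$$W:=\sum_{i=1}^nf_i\cdot H^0(X,A)\ \subseteq\ H^0(X,kA).$$
This space generates $\cI_Z(kA)$. Choose $x_0,x_1\in H^0(X,kA)$ such that $x_0$ has no zero on $Z$ and $t=x_1/x_0$ is injective on $Z$. Put $V=W\oplus\langle x_0,x_1\rangle$.

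We check that $V$ separates every subscheme $\zeta\subseteq X$ of length two. If $\zeta$ is disjoint from $Z$, some linear combination $f$ of the $f_i$ is invertible on $\zeta$, and $f\cdot H^0(X,A)$ separates $\zeta$. If $\zeta\cap Z$ has length one, then $x_0$ and a suitable element of $W$ separate $\zeta$. If $\zeta\subseteq Z$, then $x_0$ and $x_1$ do.

Thus $V$ defines an embedding, in which the line $L$ cut out by $W$ meets $X$ exactly in $Z$. If $\dim V>2n+2$, we take a general projection to $\P^{2n+1}$. The points of $Z$ remain collinear. The line through them is not contained in $X$, since a curve of degree one on $X$ containing $Z$ would be $L$ in the first embedding. Every form of degree less than $\ell$ which vanishes on $X$ also vanishes on this line. Since the ideal of $X$ is generated in degrees at most $\reg(X)$, we obtain $\reg(X)\ge\ell=(1-1/k)^nd$.
\end{proof}

\begin{remark}\label{rem-rathmann}
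Let $X\subseteq\P^r$ be an isomorphic projection of $X'\subseteq\P^{r'}$. Let $K$ be the submodule of $\bigoplus_jH^1(\P^r,\cI_X(j))$ generated by the classes of the $r'-r$ omitted linear forms. As a step towards reducing the conjecture to linearly normal varieties, Rathmann \cite[Section 3]{R} asked whether $K_j=0$ for $j\ge r'-r+1$. The answer is negative in every dimension $n\ge2$.

Apply the construction above to $(\P^n,\cO_{\P^n}(1))$, and let $X'$ be the $k$-th Veronese variety. We claim that $K_j\ne0$ for $1\le j\le\ell-2$. Suppose that $K_j=0$, and let $\phi$ be the function on $Z$ given by any section of $\cO_X(1)$ divided by $x_0$. Then
$$\phi\cdot\C[t]_{\le j-1}\ \subseteq\ \C[t]_{\le j}\quad\text{ as spaces of functions on }Z.$$
So $\phi$ is a polynomial in $t$ of some degree $i\le j$. If $i\ge2$, then $t^{j+1-i}\phi$ has degree $j+1<\ell$ and agrees on $Z$ with a polynomial of smaller degree, which is impossible. Hence $i\le1$ for every $\phi$, and $Z$ is collinear in $\P^{r'}$. This is absurd, since a Veronese variety has no trisecant lines. The claim follows. Finally, $\ell-2=(k-1)^n-2$ exceeds $r'=\binom{k+n}{n}-1$ when $k$ is large.
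\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
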